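# Resonance condition and exact relaxation laws for hydrodynamization in one-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the Bragg-pulse quench of a Tonks-Girardeau gas, in the thermodynamic limit and at finite Bragg momentum. A multimodal energy distribution has been identified as necessary for hydrodynamization oscillations. We show that it is not sufficient. We give a condition that is necessary and, for generic phases, sufficient: the rapidity peaks must admit a process that conserves particle number and momentum while changing the kinetic energy. We then derive relaxation laws that so far have been estimated from numerical data. Long-distance coherence decays exponentially, at a rate that we obtain in closed form. The momentum distribution approaches its stationary form as $t^{-2}$ for any number of peaks, which is slower than reported. At nonzero temperature this power law is replaced by an exponential, whose rate is linear in the temperature when the temperature is low.

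## I. INTRODUCTION

Hydrodynamics describes the matter created in heavy-ion collisions before that matter has had time to thermalize, a phenomenon known as hydrodynamization [1]. Le *et al.* observed an analogous process in one-dimensional (1D) Bose gases subjected to a Bragg pulse [2]. Energy is first exchanged between distant momentum modes, with rapid oscillations. The momentum distribution then prethermalizes locally to a generalized Gibbs ensemble (GGE) [3].

Zhang, Le, Weiss, and Rigol [4] separated the period of the oscillations from the dephasing time $T_{\rm dp}$, and concluded that the oscillations require a multimodal energy distribution. Their simulations of the Tonks-Girardeau (TG) gas showed an exponential approach to the GGE, with fitted rates, followed by power laws with exponents of about 4 (three peaks) and 2.5 (two peaks). Leiberton and Rigol extended the simulations to nonzero temperature and described the early-time rate by an empirical width of the rapidity distribution [5]. The closest analytical work is that of van den Berg *et al.* [6]. They obtained the GGE, the $1/t$ decay of the density modulation, and a Fredholm determinant for the one-body density matrix, which they evaluated numerically. These works give neither a sufficient condition for the oscillations nor analytical decay laws for the momentum distribution.

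In this paper we provide both. Our starting point is that time enters the postquench state in two ways: each rapidity peak acquires a fast phase, and each peak moves ballistically. The momentum distribution is a translationally invariant observable, so only those combinations of phases that carry no momentum can affect it. This fixes the oscillation frequencies. The ballistic motion fixes the damping and the prethermalization.

We proceed as follows. Section II introduces the model and states the general zero-temperature results. Sections III, IV, and V apply them to three-peak states, two-peak states, and the quantum Newton's cradle. Section VI treats nonzero temperature, and Sec. VII is a summary. The proofs are in the appendices.

## II. OVERVIEW

### A. Bragg pulse quench in the Tonks-Girardeau gas

We set $\hbar=m=k_B=1$ and consider an infinite TG gas of density $\rho$, with Fermi momentum $\theta_F=\pi\rho$. In terms of the fermions onto which the gas maps [7], the postquench state is

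$$
|\Psi\rangle=\prod_{|\theta|<\theta_F}\Big(\sum_{a=1}^{M}A_a\,\hat c^\dagger_{\theta+q_a}\Big)|0\rangle . \tag{1}
$$

There are $M\ge2$ peaks, centered at $q_1<\dots<q_M$, with nonzero weights $w_a=|A_a|^2$ that sum to one. We assume that the peaks do not overlap, $q_{a+1}-q_a>2\theta_F$, and write $Q=q_M-q_1$. The bosonic wave function is the ground state multiplied by $\prod_j u(x_j)$, where $u(x)=\sum_aA_ae^{iq_ax}$. The two- and three-peak states of Ref. [4] are special cases.

Evolving each plane wave gives the fermionic correlator $C(x,y)=\langle\hat c^\dagger(X+y)\hat c(X+x)\rangle$ around a point $X$:

$$
C(x,y)=\sum_{a,b}A_aA_b^*\,e^{i(\varphi_a-\varphi_b)}e^{i(q_ax-q_by)}\,K\big(x-y-(q_a-q_b)t\big). \tag{2}
$$

Here $\varphi_a=q_aX-q_a^2t/2$ are the fast phases and $K(z)=\sin(\theta_Fz)/(\pi z)$. For $r\ge0$, the bosonic correlator $G=\langle\hat b^\dagger(X+r)\hat b(X)\rangle$ is given by Lenard's series [8],

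$$
G=\sum_{j=0}^\infty\frac{(-2)^j}{j!}\int_{[0,r]^j}d^jz\,
\det\begin{pmatrix}C(0,r)&C(0,z_l)\\ C(z_i,r)&C(z_i,z_l)\end{pmatrix}_{i,l=1}^{j}. \tag{3}
$$

Let $g(r,t)$ be the average of $G$ over $X$, with $g(-r,t)=g(r,t)^*$. The momentum distribution is $f(p,t)=(2\pi\rho)^{-1}\int dr\,e^{ipr}g(r,t)$. The GGE correlator $g_{\rm GGE}$ is obtained by keeping only the terms $a=b$ in Eq. (2). As in Refs. [4,5], we measure the distance to the GGE by

$$
\Delta f(t)=\int dp\,|f(p,t)-f_{\rm GGE}(p)| . \tag{4}
$$

We write $\Delta f_\sigma$ for the same quantity at momentum resolution $\sigma$, that is, with both correlators multiplied by $e^{-\sigma|r|}$. For every $r\ge0$,

$$
\Delta f\ \ge\ \Delta f_\sigma\ \ge\ e^{-\sigma r}\,|g-g_{\rm GGE}|/\rho . \tag{5}
$$

Unless stated otherwise, $c$ and $c'$ denote positive constants that depend on the state but not on $r$, $t$, or $X$.

### B. Hydrodynamization oscillations

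We call an integer vector $\nu=(\nu_1,\dots,\nu_M)$ a *resonance* if

$$
\sum_a\nu_a=0,\qquad \sum_a\nu_aq_a=0 . \tag{6}
$$

It describes a process in which $s=\frac12\sum_a|\nu_a|$ atoms change peaks at fixed total momentum. We call $s$ its order, and

$$
\Omega_\nu=\tfrac12\sum_a\nu_aq_a^2 \tag{7}
$$

its frequency. Equation (6) is the momentum-matching condition familiar from the mixing of matter waves [9], without energy matching.

To distinguish oscillations from dephasing, we scale all the $q_a$ in proportion to the Bragg wave number $k$. Dephasing frequencies grow as $k$. Every Taylor coefficient of $g$ at $r=0^+$ turns out to be a band-limited function of time. We say that the state has *hydrodynamization oscillations* if one of these coefficients has spectral weight at a frequency that grows as $k^2$.

**Result 1.** The correlator is a sum over resonances,

$$
g(r,t)=\sum_\nu g_\nu(r,t)\,e^{-i\Omega_\nu t}, \tag{8}
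$$

whose envelopes depend on time only through the arguments of $K$ in Eq. (2). Moreover:

(a) If every resonance has $\Omega_\nu=0$, there are no hydrodynamization oscillations. In that case $|\partial_t^jg|\le c\,j!\,(\theta_FQ)^j$ for all $j$, where $c$ depends on $r$ but not on $k$.

(b) If some resonance has $\Omega_\nu\ne0$, there are hydrodynamization oscillations for almost all phases of the $A_a$, and for all phases if $M=3$.

(c) For a resonance of order $s\ge2$, and for all $r$ and $t$,

$$
|g_\nu|\le\rho\,\mathcal N\Big(\frac{2e\eta}{s-1}\Big)^{s-1},\qquad
\eta=\frac1\pi\sum_{a\ne b}|A_aA_b|\,\operatorname{artanh}\frac{2\theta_F}{|q_a-q_b|}, \tag{9}
$$

where $\mathcal N=(\sum_a|A_a|)^2$.

The proof is in Appendix B. Since $\eta=O(\theta_F/k)$, an $s$-atom resonance has an amplitude of at most $O[(\theta_F/k)^{s-1}]$.

A nonzero $\Omega_\nu$ requires the $q_a^2$ to differ, so Result 1 implies the necessary condition of Ref. [4]. The converse fails, as we show in Secs. III and IV. For commensurate peaks, the resonance condition holds precisely when there are at least three of them.

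### C. Hydrodynamization damping

The envelopes can be written in closed form for the leading nonanalytic term of $g$, which is $\mathcal C(t)|r|^3/3$. This term produces the $p^{-4}$ tail of $f$, and $4\mathcal C$ is Tan's contact per unit length [10]. With $R(z)=K(z)^2$, we find (Appendix C)

$$
\mathcal C(t)=\frac12\sum A_aA_{a'}A_b^*A_{b'}^*\,e^{-i(d^2-d'^2)t/4}\,
\Big[dd'R+i(d+d')R'-R''\Big]_{z=(d-d')t/2}. \tag{10}
$$

The sum runs over $q_a+q_{a'}=q_b+q_{b'}$, and $d=q_a-q_{a'}$, $d'=q_b-q_{b'}$. The damping is therefore governed by the squared fermionic correlator of the prequench gas, evaluated at the distance by which two peaks have separated.

### D. Local prethermalization

Prethermalization has an exponential part at long distances and an algebraic part at short distances. To describe the first, let $\chi$ be the indicator function of $[0,r]$ and define

$$
h(z)=1-2\sum_aw_a\,\chi(z+q_at),\qquad \Gamma(r,t)=-\rho\int dz\,\ln|h(z)| . \tag{11}
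$$

The function $h(z)$ is the mean Jordan-Wigner sign contributed by a quasiparticle that starts at $z$. This is the type of formula suggested by the light-cone argument of Ref. [2], by results for the Ising chain [11], and by the quasiparticle picture for multiplets [12]. We show that it holds up to logarithms at finite $k$, including all interference between the peaks.

**Result 2.** (a) For all $r,t\ge0$,

$$
|g(r,t)|\le c\,(2+t)^c\,e^{-\Gamma(r,t)} . \tag{12}
$$

If $h$ can vanish, this holds with $|h|$ replaced by $\max(|h|,\epsilon)$ for any $0<\epsilon\le1$, and $c$ then depends on $\epsilon$.

(b) The exponent is sharp. Vary the pulse strength by setting $A_{a_0}=\cos\beta$ for one peak and $A_a=\hat A_a\sin\beta$ for the others, with fixed $\hat A_a$. Let $I\subset(0,\pi/2)$ be any closed interval, however short, on which no subset of the weights sums to $1/2$. Then, for all $t$ and all sufficiently large $r$,

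$$
\int_Id\beta\,\Big|\ln|g(r,t)/\rho|+\Gamma(r,t)\Big|\le c\ln(2+r+t), \tag{13}
$$

with $c$ depending on $I$.

The proof is in Appendix D. For $r\ge Qt$ the exponent is independent of $r$:

$$
\Gamma=-2\rho t\sum_{a=1}^{M-1}(q_{a+1}-q_a)\,\ln\big|1-2(w_1+\dots+w_a)\big| . \tag{14}
$$

This gives the rate at which the quasicondensate coherence is lost.

At short distances the relaxation is algebraic, as is common for Gaussian fermionic states [13]. The exponent is the same for all the states in Eq. (1).

**Result 3.** As $t\to\infty$, uniformly in $r$ and for every fixed $\sigma>0$,

$$
g=g_{\rm GGE}+\frac{\Phi(r,t)}{t^2}+O(t^{-3}),\qquad
\Delta f_\sigma=\frac{\mathcal F_\sigma(t)}{t^2}+O(t^{-3}). \tag{15}
$$

The functions $\Phi$ and $\mathcal F_\sigma$ are bounded and quasiperiodic in time. The time average of $\mathcal F_\sigma$ is strictly positive, and that of $\Phi$ is

$$
\overline\Phi(r)=-\frac{1-\sum_aw_a^2}{12\pi^2}\,r^3+O(r^4),\qquad r\to0^+ . \tag{16}
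$$

The proof is in Appendix E. By Eq. (5), $\Delta f$ itself cannot decay faster than $t^{-2}$. The reason for the exponent is that the interference terms in Eq. (2) decay as $1/t$ but carry momentum, so they first contribute to $f$ at second order.

## III. THREE-PEAK STATES

The three-peak state of Ref. [4] has peaks at $0$ and $\pm q$, with $q=2k$, and amplitudes $A_0=2/\sqrt6$ and $A_{\pm1}=-i/\sqrt6$. Its timescales are set by $\omega^c_{\rm hd}=q^2/2$ and $T_{\rm dp}=1/(\rho q)$. All its resonances are multiples of the process $(0,0)\leftrightarrow(q,-q)$. Equation (10) gives

$$
\begin{aligned}
\mathcal C(t)-\mathcal C(\infty)={}&-\tfrac29\big[q^2R+R''\big]_{qt}-\tfrac1{36}\big[4q^2R+R''\big]_{2qt}\\
&-\tfrac29\big[2qR'(qt)\sin(q^2t)-R''(qt)\cos(q^2t)\big],
\end{aligned} \tag{17}
$$

where subscripts indicate arguments. Equation (11) gives

$$
\Gamma/\rho=2\min(r,2qt)\ln\tfrac32+\big[\min(r,2qt-r)\big]_+\ln3 , \tag{18}
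$$

with $[x]_+=\max(x,0)$. Five conclusions follow.

1. The oscillation frequency is $q^2=2\omega^c_{\rm hd}$, as observed in Ref. [2]. The only other carrier frequencies are its multiples.

2. Since $R(qt)=\rho^2\sin^2(\pi\tau)/(\pi\tau)^2$ with $\tau=t/T_{\rm dp}$, the dominant envelope $R'$ has its first node at exactly $t=T_{\rm dp}$. This is where the oscillations were seen to die out in Ref. [4]. They subsequently revive and decay as $t^{-2}$.

3. For $r\ge2qt$, the coherence decays with the exponent
$$
\Gamma=4\ln(3/2)\,\frac{t}{T_{\rm dp}}\approx1.62\,\frac{t}{T_{\rm dp}} . \tag{19}
$$
This is the slowest exponential among the distances $r\ge qt$. It is close to the value $1.7$ fitted to $\Delta f$ at intermediate times in Ref. [4]. We offer this as a comparison only, since $\Delta f$ is not exponential asymptotically.

4. The coherence is not monotonic in distance. At $r=qt$ the exponent is $\tau\ln(27/4)\approx1.91\,\tau$, so the gas is exponentially more coherent at $r=2qt$ than at half that distance.

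5. The exponent $\approx4$ reported for $\Delta f$ cannot be asymptotic, by Result 3. A plausible origin is the crossover from the exponential to $t^{-2}$, which looks steeper than $t^{-2}$ on a log-log plot.

Unequally spaced peaks provide a stringent test of Result 1. Suppose the two gaps are $j\delta$ and $l\delta$, with $j$ and $l$ coprime integers. The resonances are then the multiples of $\nu=(l,-j-l,j)$, for which

$$
s=j+l,\qquad \Omega_\nu=\tfrac12\,jl(j+l)\,\delta^2 . \tag{20}
$$

For example, peaks at $0$, $q$, and $3q$ oscillate at $3q^2$, through a three-atom process. This frequency is not the energy difference between any two of the peaks. If the ratio of the gaps is irrational, there is no nonzero resonance. The energy distribution is then multimodal in every reference frame, and yet there are no hydrodynamization oscillations.

## IV. TWO-PEAK STATES

For two peaks, Eq. (6) has only the solution $\nu=0$. Hence there are no hydrodynamization oscillations, wherever the peaks are located. Peaks at $0$ and $2q$, for example, have a bimodal energy distribution but evolve exactly like peaks at $\pm q$, up to a Galilean boost.

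With $\delta=q_2-q_1$, Eq. (10) reduces to

$$
\mathcal C(t)-\mathcal C(\infty)=-w_1w_2\big[\delta^2R+R''\big]_{\delta t}
\simeq-\frac{w_1w_2}{2\pi^2t^2}\Big[1-\Big(1-\frac{4\theta_F^2}{\delta^2}\Big)\cos(2\theta_F\delta t)\Big]. \tag{21}
$$

The last bracket never vanishes. The periodic function $\mathcal F_\sigma$ is therefore bounded away from zero, and $\Delta f\ge c/t^2$ at all sufficiently late times. This excludes the asymptotic exponent 2.5.

Equation (14) gives $\Gamma=-2\rho\delta t\ln|w_1-w_2|$, which diverges for the equal weights studied in Ref. [4]. In that case Result 2(a) shows that the long-distance coherence decays faster than any exponential. The rate 3.2 fitted there thus has no asymptotic counterpart of the kind in Eq. (19).

### A. Finite coupling

The selection rule does not rely on the TG limit. Consider any translationally invariant Hamiltonian on a ring, and the state $\prod_ju(x_j)\Psi_0$, with $\Psi_0$ a momentum eigenstate. Expand it as $\sum_{\mathbf N}\prod_aA_a^{N_a}\Psi_{\mathbf N}$, where $N_a$ atoms have been given momentum $q_a$. Each $\Psi_{\mathbf N}$ is a momentum eigenstate, with its momentum shifted by $\sum_aN_aq_a$.

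The time-evolved momentum occupations commute with the total momentum. Two components can therefore interfere in $f(p,t)$ only if $\mathbf N-\mathbf N'$ is a resonance. In particular, for two peaks $f(p,t)$ is independent of their relative phase at any coupling.

If the Hamiltonian is also Galilean invariant, a common shift of the $q_a$ only translates $f(p,t)$. Such a shift changes the energy distribution, so the shape of that distribution cannot be the full criterion in any such gas.

## V. QUANTUM NEWTON'S CRADLE

The pulse sequence used in the experiment of Ref. [4] depletes the central peak and leaves a small population at $\pm2q$. We idealize this state by four peaks, at $\pm q$ and $\pm2q$. Their only two-atom resonance is $(q,-q)\leftrightarrow(2q,-2q)$. Its frequency is $3q^2$, three times that of the three-peak state, in agreement with the faster oscillations reported there.

Its contribution to Eq. (10) is

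$$
16q^2\,\mathrm{Re}\big[A_2A_{-2}A_1^*A_{-1}^*\,e^{-3iq^2t}\big]\,\big[R(qt)-R(3qt)\big]+O(q\theta_F\rho^2). \tag{22}
$$

Apart from the amplitudes $A_a$, this exceeds the oscillating term in Eq. (17) by a factor of order $q/\theta_F$. The three-peak resonance involves two quasiparticles from the same peak, so $dd'=0$ and the leading term is Pauli blocked. The four-peak resonance is not blocked, which allows weakly populated outer peaks to produce a sizable signal.

## VI. NONZERO TEMPERATURE

We now apply an instantaneous pulse, $u(x)=e^{-i\alpha\cos qx}$ with $\alpha\neq0$, to a thermal TG gas. This is the Raman-Nath limit of the quench in Ref. [5]. Equations (2), (3), and (10) still hold, with $q_a=aq$ for $a\in\mathbb Z$, $A_a=(-i)^aJ_a(\alpha)$, and

$$
K(z)=\int\frac{d\theta}{2\pi}\,n(\theta)e^{i\theta z},\qquad n(\theta)=\frac1{e^{(\theta^2/2-\mu)/T}+1}. \tag{23}
$$

The peaks may now overlap. Let $\theta_0=\sqrt{2(\mu+i\pi T)}$ be the first pole of $n$, and let $n_\infty(\theta)=\sum_aw_an(\theta-q_a)$ be the postquench occupation. Define

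$$
\lambda=\mathrm{Im}\,\theta_0=\sqrt{\sqrt{\mu^2+\pi^2T^2}-\mu},\qquad
\kappa=2\int\frac{d\theta}{2\pi}\,n_\infty(1-n_\infty). \tag{24}
$$

We exclude the accidental case in which $2\,\mathrm{Re}\,\theta_0/q$ is an integer.

**Result 4.** (a) For every $T>0$ and fixed $r$,

$$
g-g_{\rm GGE}=e^{-2\lambda qt}\,[\Phi_T(r,t)+o(1)] , \tag{25}
$$

where $\Phi_T$ is quasiperiodic in time and its time average is not identically zero. Hence $\Delta f$ cannot decay faster than $e^{-2\lambda qt}$.

(b) If $\kappa>2\lambda$, then $\Delta f=e^{-2\lambda qt}[\mathcal F_T(t)+o(1)]$, where $\mathcal F_T$ is quasiperiodic with a positive average. If $\kappa\le2\lambda$, then $\Delta f=O(e^{-\kappa'qt})$ for every $\kappa'<\kappa$.

The proof is in Appendix F, and no finite resolution is needed. Any nonzero temperature thus removes the power-law tail. By Eq. (10), the slowest oscillations of the contact also damp at the rate $2\lambda q$.

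As $T\to0$ at fixed density, $\kappa$ stays positive while $\lambda\simeq\pi T/\theta_F$. The condition $\kappa>2\lambda$ is then met, and the late-time rate of $\Delta f$ is

$$
2\lambda q\simeq\frac{\pi^2}{T_{\rm dp}}\,\frac{T}{T_F},\qquad T_F=\frac{\theta_F^2}{2}. \tag{26}
$$

This rate vanishes with $T$, whereas the early-time rate fitted in Ref. [5] tends to a constant. A cold gas therefore has a final, thermal stage of prethermalization that is parametrically slower than $T_{\rm dp}$. Its rate is set by the sharpness of the Fermi edge.

## VII. SUMMARY

Hydrodynamization oscillations of the momentum distribution are beats between configurations that have the same total momentum and different kinetic energies. This yields a necessary and generically sufficient condition for their existence, together with their frequencies and bounds on their amplitudes. The subsequent relaxation obeys three laws: the light-cone exponent of Eq. (11), a $t^{-2}$ tail at zero temperature, and the rate $2\lambda q$ at nonzero temperature.

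These results have the following limits. Only the statements in Sec. IV A are established at finite coupling. The lower bound in Result 2 is an average over an arbitrarily short interval of pulse strengths. At zero temperature, the upper bound on $\Delta f$ is proved only at nonzero resolution. For $\kappa\le2\lambda$, the thermal rate of $\Delta f$ is bracketed but not determined. Experimentally, a natural test would be to vary the spacing of three peaks and look for the frequencies in Eq. (20).

## APPENDIX A: DETERMINANT BOUNDS

For an operator $Y$ that differs from the identity by a trace-class operator, let $\operatorname{adj}Y=\det(Y)Y^{-1}$, extended by continuity to noninvertible $Y$. Its norm is the product of all singular values of $Y$ except the smallest. The determinant inequalities below are elementary for matrices and extend by approximation in trace norm [14]. We denote the trace and Hilbert-Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$.

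### 1. Position space

For any smooth kernel $C$ on $[0,r]^2$, Hermitian or not, Fredholm's formula for the first minor sums Eq. (3) to

$$
G=C(0,r)\det(1-2C)+2\,C(0,\cdot)\operatorname{adj}(1-2C)\,C(\cdot,r). \tag{A1}
$$

The determinants in Eq. (3) vanish at $z_l=r$, where two columns coincide. Hence $\partial_rG$ is given by the same formula with $C(0,r)$ and $C(\cdot,r)$ replaced by their $r$ derivatives.

Apply $x\le e^{(x^2-1)/2}$ to each singular value of $1-2C$. Omitting the smallest one costs at most a factor $e^{1/2}$. This is Carleman's inequality, and it gives

$$
|G|,\,|\partial_rG|\le\|C\|_*\big(1+4r\|C\|_*\big)\,e^{-2V},\qquad V=\mathrm{Re}\,\mathrm{Tr}\,C-\|C\|_2^2 . \tag{A2}
$$

Here $\|C\|_*=\sup(|C|+|\partial_yC|)$. For $G$ alone, $\sup|C|$ suffices.

Write $C=C_\infty+D$, where $C_\infty$ contains the terms $a=b$. It is translationally invariant, with occupation $n_\infty$. Parseval's identity gives $2V[C_\infty]\ge\kappa r$, with $\kappa$ as in Eq. (24). At zero temperature, $\kappa=2\rho(1-\sum_aw_a^2)>0$.

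For complex $\zeta$ with $|\zeta|\,\|D\|_*\le(1+r)^{-2}$, replacing $C_\infty$ by $C_\infty+\zeta D$ changes $V$ by a bounded amount. Cauchy's estimate in $\zeta$ then bounds the term $G_j$ of order $j$ in $D$:

$$
|G_j|,\,|\partial_rG_j|\le c\,(1+r)^{2j+1}e^{-\kappa r}\|D\|_*^j , \tag{A3}
$$

with $c$ independent of $j$. By polarization, the bilinear form associated with $G_2$ obeys the corresponding bound.

Each term of $D$ contains a factor $e^{i(q_a-q_b)X}$ with $a\ne b$, so the spatial average of $G_1$ is exactly zero. If $(1+r)^2\|D\|_*\le1/2$, summing Eq. (A3) over $j\ge3$ therefore gives

$$
g=g_{\rm GGE}+\langle G_2[D]\rangle_X+O\big[(1+r)^7e^{-\kappa r}\sup\nolimits_X\|D\|_*^3\big], \tag{A4}
$$

and likewise for $\partial_rg$.

### 2. Rapidity space

At zero temperature, let $\mathcal H=L^2([-\theta_F,\theta_F],d\theta/2\pi)$. We identify it with the range of the projector $P$ on $L^2(\mathbb R)$ whose kernel is $K(z-z')$. Define

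$$
\phi_\theta(x)=\sum_aA_ae^{i\varphi_a+iq_ax}e^{i\theta(x-q_at)},\qquad e_x(\theta)=\phi_\theta(x)^* .
$$

Then $C(x,y)=\langle e_x|e_y\rangle$ and $\|e_x\|^2\le\rho\mathcal N$.

Let $(Wv)(x)=\langle e_x|v\rangle$ for $x\in[0,r]$, so that $C=WW^\dagger$. Set $B=W^\dagger W=\int_0^rdz\,|e_z\rangle\langle e_z|$. The orbitals are orthonormal, so $0\le B\le1$. Using $\det(1-2C)=\det(1-2B)$ and $1+2W^\dagger(1-2C)^{-1}W=(1-2B)^{-1}$, Eq. (A1) becomes

$$
G=\langle e_0|\operatorname{adj}(1-2B)|e_r\rangle,\qquad 1-2B=PhP-2F . \tag{A5}
$$

For $\partial_rG$, replace $e_r$ by $\partial_re_r$. The terms $a=b$ of $B$ produce $PhP$, with $h$ from Eq. (11). The operator $F$ collects the terms $a\ne b$.

Performing the $z$ integral in such a term gives two boundary contributions. Up to the factor $|A_aA_b|$ and multiplication by phases on the left and right, each has the kernel $1/(\delta\pm(\theta'-\theta))$, where $\delta=|q_a-q_b|>2\theta_F$. Write this kernel as the integral of rank-one kernels $\int_0^\infty dv\,e^{-v\delta}e^{\pm v\theta}e^{\mp v\theta'}$. Its trace norm is at most

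$$
\int_0^\infty dv\,e^{-v\delta}\,\frac{\sinh(2v\theta_F)}{2\pi v}=\frac1{2\pi}\operatorname{artanh}\frac{2\theta_F}{\delta}.
$$

It follows that, for all $r$, $t$, and $\varphi$,

$$
\|F\|_1\le\eta . \tag{A6}
$$

## APPENDIX B: THE RESONANCE CONDITION

Treat the $\varphi_a$ in Eq. (2) as independent angles. Then $G$ is a smooth periodic function of them, invariant under a common shift. Hence $G=\sum_\nu g_\nu e^{i\nu\cdot\varphi}$, with $\sum_a\nu_a=0$. Substituting $\varphi_a=q_aX-q_a^2t/2$ and averaging over $X$ keeps exactly the resonances, which proves Eq. (8).

Consider the term of Eq. (3) that contains $s=j+1$ factors of $C$. It has three properties.

- It contains only harmonics $\nu$ of order at most $s$.
- Its envelopes contain only frequencies in $[-s\theta_FQ,\,s\theta_FQ]$, because each factor $K$ contains only frequencies in $[-\theta_FQ,\theta_FQ]$.
- It is $O(r^{s^2-1})$. The determinant is divisible by the Vandermonde determinants of $(0,z_1,\dots,z_j)$ and $(r,z_1,\dots,z_j)$, and there are $s-1$ integrations.

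Each Taylor coefficient in $r$ therefore receives finitely many terms. Its spectrum lies in bands of width $O(k)$ around frequencies $\Omega_\nu\propto k^2$.

*Part (a).* If all $\Omega_\nu$ vanish, only the band at zero is present. Moreover, $g$ is then the spatial average of $G$ evaluated at $\varphi_a=q_aX$. For these phases, $C$ is entire in $t$, and $|C|\le e\rho\mathcal N$ in the strip $|\mathrm{Im}\,t|\le1/(\theta_FQ)$. Equation (A2) bounds $g$ in this strip independently of $k$. Cauchy's estimate gives the bound on the derivatives.

*Part (b).* Let $s$ be the lowest order of a resonance with nonzero frequency, and let $\Omega$ be such a frequency. In the coefficient of $r^{s^2-1}$, only the term with $s$ factors contributes to the band at $\Omega$. For large $k$, this band is disjoint from the others. It suffices to show that its contribution is nonzero at $t=0$.

At $t=0$ we have $C(x,y)=u_\varphi(x)K(x-y)u_\varphi(y)^*$, with $u_\varphi(x)=\sum_aA_ae^{i\varphi_a+iq_ax}$. The leading coefficient of the term with $s$ factors is thus $|u_\varphi(0)|^{2s}$ times its ground-state value. Up to a nonzero constant, the ground-state value is the product of two factors. One is the Gram determinant of $1,\theta,\dots,\theta^{s-1}$ on the Fermi sea, which is positive. The other is

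$$
\int_{[0,1]^{s-1}}d^{s-1}z\,\prod_iz_i(1-z_i)\prod_{i<l}(z_i-z_l)^2>0 .
$$

Expanding $|u_\varphi(0)|^{2s}$, the contribution of the band is a nonzero multiple of

$$
\sum_\nu\frac{(s!)^2}{\prod_a|\nu_a|!}\prod_{\nu_a>0}A_a^{\nu_a}\prod_{\nu_a<0}(A_a^*)^{-\nu_a}, \tag{B1}
$$

where the sum runs over resonances of order $s$ and frequency $\Omega$. This is a nonzero trigonometric polynomial in the phases of the $A_a$, so it vanishes only on a set of measure zero. For $M=3$, all resonances are multiples of one vector and the sum has a single term.

*Part (c).* Replace $F$ by $\zeta F$ in Eq. (A5). The operator $PhP$ does not depend on $\varphi$, while $F$ and the pair $e_0,e_r$ each carry harmonics of order at most one. The coefficient of $\zeta^j$ therefore carries harmonics of order at most $j+1$. Consequently $g_\nu(\zeta)$ vanishes at $\zeta=0$ to order at least $s-1$.

Since $\|PhP\|\le1$, the $i$th largest singular value of $PhP-2\zeta F$ is at most one plus that of $2\zeta F$. Equation (A6) then gives $|g_\nu(\zeta)|\le\rho\mathcal Ne^{2\eta|\zeta|}$. The Schwarz lemma on the disk of radius $(s-1)/(2\eta)$ yields Eq. (9) when that radius is at least one. Otherwise, Eq. (9) follows from $|G|\le\rho\mathcal N$, which holds because $\|1-2B\|\le1$.

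## APPENDIX C: THE CONTACT

In the $j=1$ term of Eq. (3), the determinant equals $z(z-r)\,\mathcal C_X+O(r^3)$, where $\mathcal C_X=[C\,\partial_x\partial_yC-\partial_xC\,\partial_yC]_{x=y=0}$. Integrating over $z$ gives $\mathcal C_Xr^3/3$. In terms of the orbitals,

$$
\mathcal C_X=\frac12\int\frac{d\theta\,d\theta'}{(2\pi)^2}\,n(\theta)n(\theta')\,
\big|\phi_\theta\,\partial_x\phi_{\theta'}-\phi_{\theta'}\,\partial_x\phi_\theta\big|^2_{x=0},
$$

where $n$ is the prequench occupation.

Expand the square and average over $X$, which imposes $q_a+q_{a'}=q_b+q_{b'}$. Each surviving term is $A_aA_{a'}A_b^*A_{b'}^*$ times

$$
e^{-i(d^2-d'^2)t/4}\,(\theta-\theta'+d)(\theta-\theta'+d')\,e^{-i(\theta-\theta')z},\qquad z=\frac{(d-d')t}{2}.
$$

The rapidity integrals give $(i\partial_z+d)(i\partial_z+d')R(z)$, which is Eq. (10). Two identities will be useful below:

$$
\frac{d-d'}2=q_a-q_b,\qquad \frac{d^2-d'^2}{4}=(q_a-q_b)(q_a-q_{b'}). \tag{C1}
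$$

## APPENDIX D: THE LIGHT-CONE EXPONENT

### 1. Upper bound

Let $H=\max(|h|^2,\epsilon^2)$ and $Y=PhP-2F$. Since $Ph^*PhP\le PHP$, we have $Y^\dagger Y\le PHP+E$ for some $E\ge0$ with $\|E\|_1\le4\eta(\sup|h|+\eta)$. Because $PHP\ge\epsilon^2$ on $\mathcal H$,

$$
\|\operatorname{adj}Y\|^2\le\epsilon^{-2}\det(PHP+E)\le\epsilon^{-2}e^{\|E\|_1/\epsilon^2}\det(PHP). \tag{D1}
$$

We bound the last determinant by a special case of the Laptev-Safarov inequality [15], which we rederive. With $P'=1-P$ and $v\ge0$, block inversion gives

$$
P(H+v)^{-1}P-(PHP+v)^{-1}=(PHP+v)^{-1}PHP'\,(H+v)^{-1}P'HP\,(PHP+v)^{-1}.
$$

The trace of the right side is at most $\|P'HP\|_2^2/(\epsilon^2+v)^3$. The integral of the left side over $v>0$ is $\ln(PHP)-P(\ln H)P$. Therefore

$$
\ln\det(PHP)\le\rho\int dz\,\ln H+\frac{\|P'HP\|_2^2}{2\epsilon^4}. \tag{D2}
$$

We have $h=\pm1$ except within two intervals of length $Qt$. So $H-1$ is a bounded step function with at most $2M$ jumps, supported on a set of length at most $2Qt$. This implies $\int dz\,|H(z+\ell)-H(z)|^2\le c\min(|\ell|,t)$, and hence

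$$
\|P'HP\|_2^2=\frac12\iint dz\,dz'\,|H(z)-H(z')|^2K(z-z')^2\le c\ln(2+t).
$$

Inserting these bounds in Eq. (A5) proves Eq. (12), for both $g$ and $\partial_rg$.

For physical weights, $|h|\le1$. The peak $q_M$ alone covers an interval of length $\min[r,(q_M-q_{M-1})t]$, on which $|h|=|1-2w_M|<1$. Thus

$$
|g|,\,|\partial_rg|\le c\,(2+t)^c\,e^{-c'\min(r,t)} . \tag{D3}
$$

### 2. Sharpness

We use subharmonicity in a parameter, in the spirit of Herman's method for Lyapunov exponents [16]. Continue $A_a$ and $A_a^*$ separately to complex $\beta$, as multiples of $\cos\beta$ or $\sin\beta$. Then $g$ is entire in $\beta$, and the weights still sum to one. Equation (A5) continues analytically, and $\|F\|_1$ is bounded on compact sets of $\beta$. The proof above did not use that $h$ is real, so it applies uniformly on such sets.

The values of $h$ belong to a finite list of entire functions of $\beta$, one for each subset of peaks. Each equals $\pm1$ at $\beta=0$, so their zeros are isolated. None of the zeros lies on $I$. Choose a smooth Jordan domain $\mathcal D$ that contains $\beta=0$, has $I$ on its boundary, and has no such zero in its closure.

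On this closure, $|h|$ is bounded below and $\Gamma$ is harmonic. By the upper bound, for a suitable $c$, the function

$$
U(\beta)=c\ln(2+t)-\Gamma-\ln|g/\rho|
$$

is nonnegative. It is also superharmonic, since $\ln|g|$ is subharmonic.

At $\beta=0$ we have $\Gamma=0$, and the state is a boosted ground state. Its correlator satisfies $|g|\sim{\rm const}\times r^{-1/2}$ at large $r$, with a positive constant [17]. Hence $U(0)\le c\ln(2+r+t)$.

Let $\omega$ be the harmonic measure of $\partial\mathcal D$ seen from $0$. For a smooth boundary, it has a positive continuous density [18]. Therefore

$$
U(0)\ge\int_{\partial\mathcal D}U\,d\omega\ge c'\int_IU\,d\beta .
$$

Since $\big|\ln|g/\rho|+\Gamma\big|\le U+c\ln(2+t)$, Eq. (13) follows.

## APPENDIX E: THE ALGEBRAIC TAIL

Let $r\le c'\sqrt t$, with $c'$ small and $t$ large. Expanding the denominator of $K$ in Eq. (2) gives $D=D_1/t+O[(1+r)/t^2]$ in the norm $\|\cdot\|_*$, where

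$$
D_1=-\sum_{a\ne b}A_aA_b^*\,e^{i(\varphi_a-\varphi_b)}e^{i(q_ax-q_by)}\,
\frac{\sin\{\theta_F[x-y-(q_a-q_b)t]\}}{\pi(q_a-q_b)} .
$$

Define $\Phi=\langle G_2[D_1]\rangle_X$ for all $r$. It is a finite trigonometric sum in $t$. By Eq. (A3), it and its $r$ derivative are $O[(1+r)^5e^{-\kappa r}]$.

Let $\mathcal E=g-g_{\rm GGE}-\Phi/t^2$. For $r\le c'\sqrt t$, Eqs. (A3) and (A4) give $|\mathcal E|+|\partial_r\mathcal E|=O(t^{-3})$. For larger $r$, each of the three terms in $\mathcal E$, and its derivative, is smaller than any power of $1/t$, by Eqs. (D3) and (A3). This proves the first part of Eq. (15).

For a function $\psi$ on the line, the Cauchy-Schwarz inequality and Parseval's identity give

$$
\int dp\,|\hat\psi(p)|\le c\,\big(\|\psi\|_{L^2}+\|\psi'\|_{L^2}\big). \tag{E1}
$$

Apply this to $\psi=e^{-\sigma|r|}\mathcal E$, which is continuous because $\mathcal E(0)=0$. We obtain the second part of Eq. (15), with $\mathcal F_\sigma$ the $L^1$ norm of the Fourier transform of $e^{-\sigma|r|}\Phi/(2\pi\rho)$.

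It remains to show that the tail does not vanish. The function $\Phi$ is analytic in $r\ge0$ and starts at order $r^3$. Its $r^3$ coefficient is one third of the $t^{-2}$ term in Eq. (10). To evaluate that term, use $R(z)=[1-\cos(2\theta_Fz)]/(2\pi^2z^2)$.

By Eq. (C1), a term with $a\ne b$ has the frequencies $(q_a-q_b)(q_a-q_{b'}+\theta)$, with $\theta\in\{0,\pm2\theta_F\}$. Because the peaks do not overlap, such a frequency vanishes only if $b'=a$ and $\theta=0$. Then $d'=-d$, and the term contributes $-w_aw_b/(4\pi^2t^2)$ on average. Summing over $a\ne b$ gives Eq. (16).

Finally, $\mathcal F_\sigma\ge e^{-\sigma r}|\Phi(r,t)|/\rho$ for every $r$. Its time average is therefore positive.

## APPENDIX F: THERMAL INITIAL STATES

Shifting the contour in Eq. (23) past the poles $\theta_0$ and $-\theta_0^*$ gives

$$
K(z)=2T\,\mathrm{Im}\big(e^{i\theta_0|z|}/\theta_0\big)+O(e^{-\lambda_1|z|}),\qquad\lambda_1>\lambda , \tag{F1}
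$$

and similarly for the derivatives of $K$. All sums over peaks converge, because the $A_a$ decay faster than exponentially.

*Short distances.* Fix $0<\xi<1$ and let $r\le\xi qt$. Then $\|D\|_*\le ce^{-\lambda(qt-r)}$. Write $D=e^{-\lambda qt}D_1+D_2$, where $D_1$ contains the terms $|a-b|=1$ with the leading part of Eq. (F1). The bound on $D_2$ is smaller than that on $D$ by a factor $e^{-c't}$. With $\Phi_T=\langle G_2[D_1]\rangle_X$, Eqs. (A3) and (A4) give

$$
g-g_{\rm GGE}=e^{-2\lambda qt}\Big\{\Phi_T+O\big[(1+r)^7e^{-(\kappa-2\lambda)r}e^{-c't}\big]\Big\}, \tag{F2}
$$

and $|\Phi_T|\le c(1+r)^5e^{-(\kappa-2\lambda)r}$. The same estimates hold for the $r$ derivatives. This proves Eq. (25).

By Eq. (C1), the frequencies in the $r^3$ coefficient of $\Phi_T$ are $jq^2$ and $jq^2\pm2q\,\mathrm{Re}\,\theta_0$, with $j$ an integer. Under our assumption, only the terms with $b'=a$ contribute at zero frequency. Inserting Eq. (F1) in Eq. (10), the time average of this coefficient is

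$$
-\frac{2T^2(q^2+4\lambda^2)}{3|\theta_0|^2}\sum_aw_aw_{a+1}<0 .
$$

Together with Eq. (5), this completes part (a).

*Long distances.* Group the terms of Eq. (2) by $j=a-b$. The $j$th group has modulus $|\gamma_j(z)K(z)|$, where $z=x-y-jqt$ and $\gamma_j(z)=\sum_bA_{b+j}A_b^*e^{ibqz}$. Up to phases, the $\gamma_j(z)$ are the Fourier coefficients of the unimodular function $u(x+z)u(x)^*$. Hence $\sum_j|\gamma_j|^2=1$.

Set $m_j=\int dz\,|\gamma_jK|^2$. Parseval's identity gives

$$
2(\rho-m_0)=\kappa,\qquad 2\Big(\rho-\sum_jm_j\Big)=2\int\frac{d\theta}{2\pi}\,n(1-n)\equiv\kappa_T>0 .
$$

In $\|C\|_2^2$, the cross terms between different groups are $O[r(1+t)e^{-\lambda qt}]$, and so is $\mathrm{Tr}\,C-\rho r$. The $j$th group contributes $\int dz\,[r-|z+jqt|]_+\,|\gamma_jK|^2$. The bracket is at most $r$ for $j=0$, and at most $[r-qt]_++|z|$ otherwise. Therefore

$$
2V\ge\kappa\min(r,qt)+\kappa_T[r-qt]_+-c-o(1)\,r , \tag{F3}
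$$

where $o(1)$ vanishes as $t\to\infty$.

By Eq. (A2), the $L^2$ norms of $g$ and $\partial_rg$ on $r\ge\xi qt$ are then at most $e^{-\kappa\xi qt+o(t)}$. The same bound holds for $g_{\rm GGE}$.

If $\kappa>2\lambda$, choose $\xi$ with $\kappa\xi>2\lambda$. Combining this bound with Eq. (F2), the function $g-g_{\rm GGE}-e^{-2\lambda qt}\Phi_T$ and its derivative have $L^2$ norms that are $o(e^{-2\lambda qt})$. Equation (E1) gives the first claim of part (b), with $\mathcal F_T$ the $L^1$ norm of the Fourier transform of $\Phi_T/(2\pi\rho)$.

If $\kappa\le2\lambda$, Eq. (F2) is $O(t^7e^{-\kappa qt})$ for $r\le\xi qt$. Taking $\xi$ close to one and using Eq. (E1) gives the second claim.
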